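\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{lettercorollary}[lettertheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Sec}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zh}{z_{\mathrm h}}
\newcommand{\zc}{z_{\mathrm c}}
\newcommand{\zs}{z_{\mathrm s}}
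\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Fix}{Fix}

\title[Bi-rotational self-shrinkers]{Closed orbits and non-escaping ends of bi-rotational self-shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the self-shrinkers in $\R^{p+q+2}$ invariant under $O(p+1)\times O(q+1)$, for all $p,q\ge1$. Silva Neto proved that almost every profile curve is either closed or generates a complete nonproper self-shrinker. We remove the first alternative, and show that the exceptional initial conditions form a set of Hausdorff dimension two in the three-dimensional phase space. Closed orbits nevertheless exist: there is always an embedded self-shrinker $\s^1\times\s^p\times\s^q$. More generally, there is an embedded self-shrinker $\s^1\times M$ for every isoparametric hypersurface $M$ of a sphere, with no condition on the multiplicities. We also prove that every non-escaping end has infinitely many self-intersections, and that both bounded and unbounded non-escaping ends occur. Finally, we obtain infinitely many immersed spheres and infinitely many proper examples with a conical end.
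\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A family of hypersurfaces of $\R^{n+1}$ evolves by the mean curvature flow when its normal velocity equals its mean curvature $H$. The solutions that contract homothetically appear as blow-up limits at singularities \cite{Huisken}. Up to a dilation, their time slices are the immersions $X$ with
\begin{equation}\label{eq:shrinker}
H=-\langle X,\nu\rangle ,
\end{equation}
where $\nu$ is the unit normal. These immersions are called self-shrinkers.

Let $n=p+q+1$, with $p,q\ge1$. A curve $\gamma=(x,y)$ in the quadrant $\QQ=(0,\infty)^2$ generates the bi-rotational hypersurface $\Sigma=\bigcup_s\s^p(x(s))\times\s^q(y(s))$. If $s$ is the arclength and $\sigma$ the tangent angle of this profile curve, then \eqref{eq:shrinker} becomes
\begin{equation}\label{eq:flow}
x'=\cos\sigma,\qquad y'=\sin\sigma,\qquad \sigma'=-A(x)\sin\sigma+B(y)\cos\sigma ,
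\end{equation}
where
\begin{equation}\label{eq:cartesian}
A(x)=\frac px-x,\qquad B(y)=\frac qy-y .
\end{equation}
Trajectories $\Gamma=(x,y,\sigma)$ are always taken maximal, and $(\rho,\psi)$ denote polar coordinates in $\QQ$. There are four explicit profile curves:
\begin{itemize}
\item[(i)] the arc $\rho=\sqrt n$, which generates the round sphere;
\item[(ii)] the separatrices $x=x_*:=\sqrt p$ and $y=y_*:=\sqrt q$, which generate the vertical and the horizontal cylinder;
\item[(iii)] the Clifford ray $\tan\psi=\sqrt{q/p}$, which generates a minimal cone.
\end{itemize}

In the rotational class, Angenent \cite{Angenent} found an embedded $\s^1\times\s^{n-1}$, Kleene and M\o ller \cite{KM} described the conical ends, and Drugan and Kleene \cite{DK} produced infinitely many immersed examples. McGrath \cite{McGrath} and Riedler \cite{Riedler} constructed embedded self-shrinkers $\s^1\times\s^p\times\s^p$. Riedler's theorem gives $\s^1\times M$ for each isoparametric hypersurface $M\subset\s^n$ whose multiplicities are equal, and the recent extension to $\lambda$-hypersurfaces by Lai and Wei \cite{LWlambda} makes the same assumption. Bi-rotational conical ends and caps were constructed by Chang and Spruck \cite{ChangSpruck} and by Park \cite{Park}.

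Our starting point is the description of all the trajectories of \eqref{eq:flow} by Silva Neto \cite{SN}. He calls an end \emph{non-escaping} if it has infinite arclength and $\rho\not\to\infty$ along it. He proves \cite[Theorem~H]{SN} that almost every profile curve is either closed or has two non-escaping ends. That paper leaves the following questions open. Do the closed orbits have measure zero? Is there any closed orbit when $p\ne q$? Can a non-escaping end be injective? Must it be bounded? We answer these four questions for all $p,q\ge1$.

\subsection{The results}

The first theorem removes the closed alternative from \cite[Theorem~H]{SN}, and it gives the exact dimension of the exceptional set.

\begin{lettertheorem}[The typical trajectory]\label{thmA}
Let $\mathcal E\subset\QQ\times\s^1$ be the set of initial conditions whose profile curve is closed or fails to have two non-escaping ends. Then $\mathcal E$ is contained in a countable union of real-analytic surfaces, and its Hausdorff dimension is two. In particular, $\mathcal E$ is null and meager.

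Every initial condition outside $\mathcal E$ generates a complete nonproper self-shrinker of infinite entropy, diffeomorphic to $\R\times\s^p\times\s^q$.
\end{lettertheorem}

Closed orbits are rare, but a simple one always exists. This holds beyond the bi-rotational class.

\begin{lettertheorem}[Closed embedded examples]\label{thmB}
Let $M\subset\s^n$, $n\ge2$, be any closed connected isoparametric hypersurface. There is a closed embedded self-shrinker in $\R^{n+1}$ diffeomorphic to $\s^1\times M$, which is a union of dilated copies of hypersurfaces parallel to $M$. In particular, for all $p,q\ge1$ there is an embedded bi-rotational self-shrinker $\s^1\times\s^p\times\s^q$.
\end{lettertheorem}

\begin{remark}[The role of symmetry]
The shooting arguments of \cite{Angenent,McGrath,Riedler} close the profile curve by a reflection, which exists only for equal multiplicities. Minimal hypersurfaces $\s^1\times M$ of $\s^{n+1}$ are known for arbitrary multiplicities \cite{LWsphere}, but that problem is always symmetric about the equator. Our proof uses no reflection.
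\end{remark}

The next theorem concerns the shape of the non-escaping ends.

\begin{lettertheorem}[Non-escaping ends]\label{thmC}
For all $p,q\ge1$:
\begin{enumerate}
\item[(i)] the profile curve of every non-escaping end has transverse self-intersections arbitrarily far along the end;
\item[(ii)] there is a bounded non-escaping end, along which $\rho\to\sqrt n$;
\item[(iii)] there is an unbounded non-escaping end. Its arcs between consecutive extrema of $x$ are graphs over the $x$-axis that converge to the horizontal cylinder $y=y_*$, smoothly on compact subsets of $(0,\infty)$.
\end{enumerate}
\end{lettertheorem}

Together with \cite[Corollary~D]{SN}, recalled as (S3) below, item (i) has the following consequence.

\begin{lettercorollary}[Injective implies proper]\label{thmD}
A complete, injectively immersed bi-rotational self-shrinker is properly embedded and has finite entropy.
\end{lettercorollary}

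Immersed proper examples were observed numerically in \cite{DLN,SN}. The last theorem provides infinitely many of them.

\begin{lettertheorem}[Proper examples]\label{thmE}
For all $p,q\ge1$, infinitely many distinct profile curves generate immersed self-shrinking spheres $\s^{p+q+1}$. Infinitely many generate complete proper self-shrinkers $\R^{p+1}\times\s^q$ with an asymptotically conical end, and the same holds for $\R^{q+1}\times\s^p$.
\end{lettertheorem}

\subsection{The method}

Theorem~\ref{thmB} is proved by a continuity argument. We deform the system to the equation of shrinking plane curves, whose only simple closed solution is the circle \cite{AL}. A compactness estimate shows that the fixed point index of the simple closed orbits is constant along the deformation. The scheme is a two-dimensional analogue of White's degree theory \cite{White}. To exclude collapse we produce a positive Jacobi field, as in \cite{ChoiSchoen,CM}; see \cite{Mramor,MMM} for compactness in the rotational class. To stay away from the boundary we use the Gauss--Bonnet formula, which also plays a central role in \cite{DN}. The Jacobi field argument gives Theorem~\ref{thmC}(i) as well.

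The other results come from the trajectories that pass close to an axis or to infinity. Such a trajectory turns around and nearly retraces its path, a phenomenon used by Drugan and Kleene \cite{DK} in the rotational case. We deduce that the return map to $\{x=x_*\}$ extends to an area-preserving homeomorphism of an open disk, which is a product of two reflections. The main estimate (Proposition~\ref{prop:shear}) says that each turn produces a strong shear, always in the same sense. This rules out the open sets of closed orbits that the analyticity argument of \cite{SN} leaves possible. It also yields orbits converging to the sphere and to the cylinder. At the cylinder we need a quadratic obstruction of the kind behind the rigidity theorem of Colding, Ilmanen and Minicozzi \cite{CIM}. Theorem~\ref{thmE} follows from an area argument for symmetric periodic points, of the type used by Birkhoff \cite{Birkhoff} and Kang \cite{Kang}.

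\subsection{Organization}
Section~\ref{sec:prelim} introduces the class of systems we use and proves Theorem~\ref{thmC}(i). Section~\ref{sec:ovals} proves Theorem~\ref{thmB}. Section~\ref{sec:return} constructs the return map. Theorem~\ref{thmA} is proved in Section~\ref{sec:typical}, items (ii) and (iii) of Theorem~\ref{thmC} in Section~\ref{sec:ends}, and Theorem~\ref{thmE} in Section~\ref{sec:proper}.

\section{The profile system}\label{sec:prelim}

\subsection{Known results}
We call the two ends of the parameter interval of a trajectory its \emph{extremities}, $\alpha$ being the backward one and $\omega$ the forward one. We use the following results of \cite[Theorems~A, B, C(iii), G and Corollary~D]{SN} about \eqref{eq:flow}--\eqref{eq:cartesian}.
\begin{itemize}
\item[(S1)] Every profile curve meets $\{x=x_*\}$.
\item[(S2)] Apart from the separatrices and the Clifford ray, each extremity of a nonclosed profile curve is of one of three kinds. It may converge to a point of an axis other than the origin, and then $\Sigma$ closes up smoothly there. It may be \emph{conical}, which means that $\rho\to\infty$ and $\psi\to\psi_\infty\in(0,\frac\pi2)$. Otherwise it is non-escaping, and then it crosses both separatrices infinitely often.
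\item[(S3)] Apart from the Clifford cone, $\Sigma$ is complete. It is proper if and only if it has finite entropy, and if and only if it has no non-escaping end. A nonclosed profile curve generates $\s^n$ if it joins the two axes, $\R^{p+1}\times\s^q$ if its only extremity on an axis lies on the $y$-axis, and $\R\times\s^p\times\s^q$ if it has no extremity on an axis.
\end{itemize}
The proof of Theorem~\ref{thmB} does not use them.

\subsection{Admissible systems}

\begin{definition}[Admissible pairs]
Let $A$ and $B$ be real-analytic functions on open intervals $\II$ and $\JJ$, with $A',B'<0$ and $A(x_*)=B(y_*)=0$. Put
\[
f(x)=\exp\int_{x_*}^xA,\qquad g(y)=\exp\int_{y_*}^yB,\qquad \Phi=f(x)g(y).
\]
The pair $(A,B)$ is \emph{admissible} if $\int dx/f$ diverges at both ends of $\II$ and $\int dy/g$ diverges at both ends of $\JJ$. For admissible pairs with the same $x_*,y_*$, we write $(A_k,B_k)\to(A,B)$ if each compact subset of $\II\times\JJ$ eventually lies in the domain of $(A_k,B_k)$ and the convergence is smooth on it.
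\end{definition}

For an admissible pair, $f$ and $g$ have maximum $1$ and decrease to $0$ toward both ends of their intervals. In particular, $|A|\to\infty$ at a finite end of $\II$, and likewise for $B$. System \eqref{eq:flow} on $\II\times\JJ\times\s^1$ describes the geodesics of $\Phi^2(dx^2+dy^2)$. We call \eqref{eq:cartesian} the \emph{Cartesian model}. It is admissible because $p,q\ge1$.

Now let $M\subset\s^n$ be isoparametric, with $l$ distinct principal curvatures and multiplicities $m_1,m_2\ge1$. The parallel hypersurface $M_\psi$ at distance $\psi\in(0,\pi/l)$ from a focal submanifold has volume proportional to $h(\psi)=\sin^{m_1}(l\psi/2)\cos^{m_2}(l\psi/2)$. The hypersurface $\bigcup_s\rho(s)M_{\psi(s)}$ is a self-shrinker if and only if $(\rho,\psi)$ traces a geodesic of
\[
\rho^{2n-2}e^{-\rho^2}h(\psi)^2(d\rho^2+\rho^2d\psi^2),
\]
see \cite[Section~2]{Riedler}. In the coordinates $x=\log(\rho/\sqrt n)$, $y=\psi$, this is \eqref{eq:flow} with
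\begin{equation}\label{eq:polar}
A(x)=n(1-e^{2x}),\quad x\in\R,\qquad B(y)=\frac{h'(y)}{h(y)},\quad y\in(0,\pi/l).
\end{equation}
We call this the \emph{polar model}. It is admissible, and $\sup B'<0$. When $h=\cos^p\psi\sin^q\psi$, the two models describe the same curves in different conformal coordinates.

We record some elementary properties of an admissible system, all of which appear in \cite{SN} for the Cartesian model. The system is invariant under the reversal $(s,\sigma)\mapsto(-s,\sigma+\pi)$. A trajectory cannot contain both a phase point and its reverse, since by uniqueness the phase point midway between them would be its own reverse. Hence all self-intersections are transverse, apart from those due to periodicity. The separatrices $x=x_*$ and $y=y_*$ are profile curves, so every other profile curve meets them transversely. Moreover,
\begin{equation}\label{eq:critical}
x''=A(x)\ \text{ where }x'=0,\qquad y''=B(y)\ \text{ where }y'=0 .
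\end{equation}
The Hsiang-type functions $I=f\sin\sigma$ and $J=g\cos\sigma$ satisfy
\begin{equation}\label{eq:IJ}
I'=Bf\cos^2\sigma,\qquad J'=Ag\sin^2\sigma .
\end{equation}
Finally, a graph $y=Y(x)$ with slope $Y'=\tan\theta$, $|\theta|<\frac\pi2$, is a solution if and only if
\begin{equation}\label{eq:graph}
\frac{d\theta}{dx}=B(Y)-A(x)Y' .
\end{equation}

The function $I$ drives every crossing of $\{x=x_*\}$ into a fixed compact set.

\begin{lemma}[The core]\label{lem:core}
For an admissible pair there is a compact set $\mathcal K\subset\II\times\JJ$ with the following property. From any of its points on $\{x=x_*\}$, a profile curve followed in a suitable direction reaches $\mathcal K$ without crossing $\{y=y_*\}$. If $(A_k,B_k)\to(A,B)$, one set $\mathcal K$ works for all large $k$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $y_*\pm\delta\in\JJ$ and $f>\frac12$ on $[x_*-\delta,x_*+\delta]$. Choose $0<b<\min|B(y_*\pm\delta)|$, and put
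\[
I_0=\min\{\tfrac14,\tfrac38b\delta\},\qquad \mathcal K=\{f\ge I_0/2\}\times[y_*-\delta,y_*+\delta].
\]
By symmetry we may assume that the initial point has $y<y_*-\delta$. Orient the curve so that $\sin\sigma(0)\ge0$. As long as $y<y_*-\delta$, we have $I'\ge bf\cos^2\sigma$ and $I\ge0$. For $s\le\delta$ we have $f>\frac12$, so that $I'\ge\frac38b$ whenever $I\le\frac14$. Hence $I\ge I_0$ for $s\ge\delta$, which gives $f\ge I_0$ and $y'\ge I_0$. The curve therefore reaches $y=y_*-\delta$ at a point of $\mathcal K$. For large $k$ the same constants work, and $\{f_k\ge I_0\}\subset\{f\ge I_0/2\}$.
\end{proof}

\subsection{Jacobi fields and self-intersections}

The last equation of \eqref{eq:flow} reads $\sigma'=\langle\nabla\log\Phi,N\rangle$, with $N=(-\sin\sigma,\cos\sigma)$. Its linearization for a normal variation $vN$ is the Jacobi equation
\begin{equation}\label{eq:jacobi}
(\Phi v')'+\Phi Qv=0,\qquad Q=(\sigma')^2-A'(x)\sin^2\sigma-B'(y)\cos^2\sigma>0 .
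\end{equation}

\begin{lemma}[Nearby trajectories cross]\label{lem:cross}
Let $(A_k,B_k)\to(A,B)$. Let $\gamma_k$ and $\tilde\gamma_k$ be profile curves of the $k$-th system, whose phase points at $s=0$ both converge to that of a profile curve $\gamma$ of the limit system. Suppose that $\tilde\gamma_k(0)\notin\gamma_k([-\delta,\delta])$ for a fixed $\delta>0$. Then there is a compact interval $K$ such that $\gamma_k|_K$ and $\tilde\gamma_k|_K$ have a transverse intersection for infinitely many $k$.
\end{lemma}

\begin{proof}
The variable $\xi=\int ds/\Phi$ ranges over all of $\R$ along $\gamma$. At an extremity of infinite length this follows from $\Phi\le1$. At an extremity of finite length one coordinate, say $x$, tends to an end of its interval, and $ds/\Phi\ge|dx|/f$. In this variable \eqref{eq:jacobi} becomes $v_{\xi\xi}=-\Phi^2Qv$. There is no positive strictly concave function on $\R$, so every Jacobi field along $\gamma$ has a zero.

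On each compact parameter interval, $\gamma_k$ and $\tilde\gamma_k$ are for large $k$ the normal graphs over $\gamma$ of functions $v_k,\tilde v_k\to0$. By hypothesis $v_k-\tilde v_k\not\equiv0$. This difference solves a linear equation whose coefficients converge to those of \eqref{eq:jacobi}. After normalizing its Cauchy data at $0$, a subsequence converges in $C^1_{\rm loc}$ to a nontrivial Jacobi field. That field has a simple zero, and hence so does $v_k-\tilde v_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}(i)]
Let the end be $s\to\infty$. By (S2) and Lemma~\ref{lem:core}, there are $s_k\to\infty$ with $\gamma(s_k)\in\mathcal K$. We may assume that $\Gamma(s_k)$ converges and that $s_{k+1}-s_k\to\infty$. If $\gamma$ were injective on a half-line $[T,\infty)$, Lemma~\ref{lem:cross} applied to $\gamma(s_k+\cdot)$ and $\gamma(s_{k+1}+\cdot)$ would give a contradiction. The self-intersections are transverse because $\gamma$ is not closed.
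\end{proof}

\section{Simple closed orbits}\label{sec:ovals}

An \emph{oval} is a simple closed profile curve, oriented counterclockwise, that crosses each separatrix exactly twice. By \eqref{eq:critical}, the critical points of $x$ on it are nondegenerate, with the maxima in $\{x>x_*\}$ and the minima in $\{x<x_*\}$. So $x$ has exactly two critical points, and the enclosed region has the form
\begin{equation}\label{eq:region}
\Omega=\{x_1<x<x_2,\ Y_1(x)<y<Y_2(x)\}.
\end{equation}
The same holds with $x$ and $y$ exchanged. Since $N$ is the inner normal, the divergence theorem gives the Gauss--Bonnet formula
\begin{equation}\label{eq:GB}
2\pi=\oint\sigma'\,ds=\int_\Omega\left(|A'(x)|+|B'(y)|\right)dx\,dy .
\end{equation}

\subsection{Compactness}

\begin{proposition}[Compactness of ovals]\label{prop:compact}
Let $(A_k,B_k)\to(A,B)$, with $B_k'\le-\beta$ for a constant $\beta>0$, and let $\gamma_k$ be an oval of the $k$-th system. Then a subsequence converges smoothly to an oval of the limit system.
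\end{proposition}

\begin{proof}
We pass to subsequences without further mention. Let $\Omega_k$ be the region enclosed by $\gamma_k$.

\emph{Step 1: the regions $\Omega_k$ contain a fixed square.} By Lemma~\ref{lem:core}, we may assume that the phase points of $\gamma_k$ at $s=0$ converge to that of a profile curve $\gamma$. Fix $\delta>0$ so small that $\gamma|_{[-\delta,\delta]}$ is a graph over its tangent line. We claim that the distance from $\gamma_k(0)$ to $\gamma_k\setminus\gamma_k([-\delta,\delta])$ is bounded below.

Otherwise there are points $\gamma_k(s_k)\notin\gamma_k([-\delta,\delta])$ converging to $\gamma(0)$. Their tangent lines converge to that of $\gamma$, because a transverse limit would force $\gamma_k$ to cross itself. Lemma~\ref{lem:cross} then applies to $\gamma_k$ and $\gamma_k(s_k\pm\cdot)$, and it gives a transverse self-intersection. This proves the claim.

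Thus $\gamma_k$ meets a fixed small disk around $\gamma(0)$ in a single arc, and these arcs converge smoothly. One side of the arc lies in $\Omega_k$. Hence all the $\Omega_k$ contain a fixed square, with sides of length $\ell$ parallel to the axes. Let $x_0$ be the abscissa of its center.

\emph{Step 2: bounds for $x$.} Write $\Omega_k$ as in \eqref{eq:region}, omitting the index $k$. Put $w=Y_2-Y_1$ and $d=\theta_2-\theta_1$, where $Y_i'=\tan\theta_i$. By the mean value theorem and \eqref{eq:graph},
\begin{equation}\label{eq:width}
w'=\lambda d,\qquad d'=-aw-A_kw',\qquad\text{with functions }\lambda\ge1,\ a\ge\beta .
\end{equation}
At a zero of $d$ we have $d'<0$. As $w$ vanishes at $x_1$ and $x_2$, it has exactly one critical point $\xi_k$, which is a maximum. In particular $w\ge\ell$ between $x_0$ and $\xi_k$, and \eqref{eq:GB} gives
\[
\ell\left|\int_{x_0}^{\xi_k}\left(|A_k'|+\beta\right)dx\right|\le2\pi .
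\]
The integral of $|A'|+\beta$ diverges at both ends of $\II$. So $\xi_k$ stays in a compact subset of $\II$.

Fix $\bar x<\hat x$ in $\II$, both larger than $x_*$ and than every $\xi_k$, and suppose that $x_2>\hat x$. On $[\bar x,x_2)$ we have $A_k<0$, and $u:=-f_kd/w$ is positive and finite. By \eqref{eq:width},
\[
u'=af_k+(\lambda-1)|A_k|u+\frac{\lambda u^2}{f_k}\ \ge\ \beta f_k+\frac{u^2}{f_k}.
\]
The first term shows that $u(\hat x)\ge u_0$, with $u_0>0$ independent of $k$. The second then shows that $\int_{\hat x}^{x_2}dx/f_k\le1/u_0$. By admissibility of the limit, $x_2$ is bounded above by a fixed point of $\II$. The lower bound for $x_1$ is symmetric.

\emph{Step 3: bounds for $y$.} By Step~2, there is $\beta'>0$ such that $A_k'\le-\beta'$ on $\Omega_k$ for large $k$. We can therefore repeat Step~2 with $x$ and $y$ exchanged.

\emph{Step 4: the limit.} The ovals lie in a compact rectangle in $\II\times\JJ$, so their curvatures are bounded. Their lengths are bounded too, since each coordinate has two intervals of monotonicity. They converge to a closed profile curve, a priori covered several times. This curve is transverse to the separatrices, so it crosses each of them twice in total, and it is covered once. It is simple, because a transverse self-intersection would persist in $\gamma_k$.
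\end{proof}

\subsection{The degree argument}

\begin{proof}[Proof of Theorem~\ref{thmB}]
It suffices to find an oval of the polar model \eqref{eq:polar}. Translate $y$ so that $x_*=y_*=0$. For $\tau\in(0,1]$ put
\[
A_\tau(x)=\left(\tau+(1-\tau)\frac{B'(0)}{A'(0)}\right)\frac{A(\tau x)}{\tau},\qquad B_\tau(y)=\frac{B(\tau y)}{\tau},
\]
for $x\in\R$ and $y\in\tau^{-1}\JJ$. The family extends smoothly to $\tau=0$, where $A_0=-bx$ and $B_0=-by$ on $\R$, with $b=-B'(0)$. All these pairs are admissible, since $g_\tau(y)=g(\tau y)^{1/\tau^2}\le g(\tau y)$. Also $B_\tau'\le\sup B'<0$.

Let $P_\tau$ be the first return map to $\{y=0,\ 0<\sigma<\pi\}\cong\R\times(0,\pi)$. The map $(\tau,z)\mapsto P_\tau(z)$ is defined and continuous on a relatively open subset of $[0,1]\times\R\times(0,\pi)$. Let $Z$ be the set of pairs $(\tau,z)$ such that $z$ lies on an oval of the system $(A_\tau,B_\tau)$. It consists of fixed points, and it is compact by Proposition~\ref{prop:compact}. It is open in the set of all fixed points, because a closed profile curve that is $C^1$-close to an oval is an oval.

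Hence $Z$ has a relatively open neighborhood $U$ whose closure is compact, lies in the domain of the return map, and contains no other fixed points. By the homotopy invariance of the Brouwer degree, $\deg(\mathrm{id}-P_\tau,U_\tau,0)$ is independent of $\tau$, where $U_\tau$ is the slice of $U$.

For $\tau=0$ the system is the equation of homothetically shrinking plane curves. By the classification of Abresch and Langer \cite{AL}, its only simple closed solution is the circle of radius $b^{-1/2}$ centered at the origin. Along this circle, of length $2\pi b^{-1/2}$, equation \eqref{eq:jacobi} is $v''+2bv=0$. So the eigenvalues of $dP_0$ are $e^{\pm2\pi i\sqrt2}$, and
\[
\det(\mathrm{id}-dP_0)=2-2\cos(2\pi\sqrt2)>0 .
\]
The degree is therefore $1$, and an oval exists for $\tau=1$.
\end{proof}

\section{The return map}\label{sec:return}

\subsection{Behavior near a regular side}
Let $(A,B)$ be admissible, and let $y_-=\inf\JJ\ge-\infty$. We call the side $y=y_-$ of the rectangle \emph{regular} if
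\[
\eta(y):=\frac1{B(y)}+\int_{y_-}^y\frac{dt}{B(t)}
\]
is finite for $y<y_*$ and tends to $0$ as $y\to y_-$. The other three sides are treated by reflecting or exchanging the coordinates. Both axes are regular in the Cartesian model, and the side $\rho=\infty$ is regular in the polar model. Endpoints on the axes and conical ends can thus be studied together.

For a graph $x=X(y)$ put $S=X'/\sqrt{1+X'^2}$. By \eqref{eq:IJ}, the equation of the graph is
\begin{equation}\label{eq:S}
\frac{d}{dy}(gS)=gA(X)\sqrt{1-S^2}.
\end{equation}
Since $g'=Bg$ and $B$ decreases, we also have
\begin{equation}\label{eq:intg}
\int_{y_-}^yg\le\frac{g(y)}{B(y)}\qquad\text{for }y<y_* .
\end{equation}
The solutions in the next lemma are the caps and conical ends of \cite{ChangSpruck,Park,SN}. We need their analytic dependence on the parameter.

\begin{lemma}[Leaves]\label{lem:leaves}
Let $y=y_-$ be regular and let $a_0\in\II$. There is $r>0$ such that, for every $y_1$ close enough to $y_-$, there are solutions $X_a$ of \eqref{eq:S} on $(y_-,y_1]$, depending analytically on $a\in(a_0-r,a_0+r)$, with
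\[
|X_a-a|+|X_a'|+|\partial_aX_a-1|\le C\eta(y).
\]
An extremity along which $y\to y_-$ and $x\to a$ eventually lies on the graph of $X_a$.
\end{lemma}

\begin{proof}
Choose $r$ so that $A$ extends holomorphically to a neighborhood of the closed complex disk of radius $3r$ around $a_0$, with $|A|,|A'|\le M_0$ on that disk. On continuous complex functions on $(y_-,y_1]$ we use the norm $\|S\|=\sup B|S|$. For complex $a$ with $|a-a_0|<2r$, and for $\|S\|\le2M_0$, put
\[
X=a+\int_{y_-}^y\frac{S}{\sqrt{1-S^2}},\qquad T_aS=\frac1g\int_{y_-}^ygA(X)\sqrt{1-S^2}.
\]
If $y_1$ is close to $y_-$, then $|S|\le2M_0\eta\le\frac12$ and $|X-a|\le4M_0\eta\le r$. By \eqref{eq:intg}, $T_a$ preserves the ball $\|S\|\le2M_0$, and its Lipschitz constant is $O(\eta(y_1))$. The fixed point $S_a$ is a uniform limit of Picard iterates. So it is holomorphic in $a$ with respect to this norm, and it is real for real $a$. Cauchy's estimate gives the bound on $\partial_aX_a-1$.

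By \eqref{eq:critical}, an extremity as in the statement is eventually a graph over the $y$-interval. Since $gS\to0$, it satisfies $S=T_aS$, and $\|S\|\le M_0$ near $y_-$. Uniqueness of the fixed point gives $S=S_a$.
\end{proof}

We call these graphs \emph{leaves}. For $y_1$ close to $y_-$, they foliate a region containing the box $\mathcal U=\{|x-a_0|\le r/2,\ y\le y_1\}$. A trajectory close to a leaf returns along the same leaf.

\begin{lemma}[Turning near a side]\label{lem:turn}
Let $y_1$ be close enough to $y_-$. Let $\gamma_k$ start on the level $y=y_1$, with phase points converging to that of the leaf $X_{a_0}$ oriented downward. For large $k$, either $\gamma_k$ continues as a leaf, or it stays in $\mathcal U$, passes through one minimum of $y$ and returns to the level $y_1$. In the second case $x-X_{a_0}(y)\to0$ uniformly along the excursion, and the phase point of return converges to that of $X_{a_0}$ oriented upward.
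\end{lemma}

\begin{proof}
Consider an arc of a profile curve in $\mathcal U\cap\{y\le y_2\}$, where $y_2\le y_1$. By \eqref{eq:critical}, $y$ has at most one critical point on it. Hence $\sigma$ stays in an interval of length $2\pi$, and $1/B(y)$ has total variation at most $2/B(y_2)$. By \eqref{eq:flow}, $dx=(d\sigma+A\,dy)/B$. Integrating the first term by parts, we get
\begin{equation}\label{eq:osc}
\operatorname{osc}x\le C_1\eta(y_2)
\end{equation}
on the arc, with $C_1=8\pi+2M_0$. Choose $y_1$ with $C_1\eta(y_1)<r/4$. Then, for large $k$, the curve $\gamma_k$ can leave $\mathcal U$ only through the level $y_1$.

Suppose that it never does. Then $y$ converges. If the limit were larger than $y_-$, the limit set of the trajectory would contain a horizontal profile curve below $y_*$, contrary to \eqref{eq:critical}. So $y\to y_-$, and $x$ converges by \eqref{eq:osc}. Thus $\gamma_k$ is a leaf.

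Otherwise let $t_k$ be the minimum of $y$ on the excursion. By continuous dependence, the descending branches converge locally smoothly to $X_{a_0}$, and $t_k\to y_-$. For each fixed $y_2$, estimate \eqref{eq:osc} gives $|x-a_0|\le2C_1\eta(y_2)+o(1)$ on the part of the excursion below $y_2$. On the ascending branch, \eqref{eq:S} and \eqref{eq:intg} give
\[
|S|\le\frac{g(t_k)}{g(y)}+\frac{M_0}{B(y)}\le\frac{g(t_k)}{g(y)}+\frac14 .
\]
So the ascending branches subconverge, smoothly on compact subsets of $(y_-,y_1]$, to a solution $X$ with $|X-a_0|\le2C_1\eta$. By Lemma~\ref{lem:leaves}, $X=X_{a_0}$. Both assertions follow.
\end{proof}

\subsection{The shear}
We return to bi-rotational self-shrinkers. In the Cartesian model, let
\[
\Sec=\{x=x_*,\ \cos\sigma>0\}\cong(0,\infty)\times(-\tfrac\pi2,\tfrac\pi2),
\]
oriented by the coordinates $(y,\sigma)$. The horizontal cylinder, the Clifford ray and the sphere each determine one point of $\Sec$. We denote these points by $\zh$, $\zc$ and $\zs$. An extremity is called \emph{regular} if it is conical or lies on an axis away from the origin. By Lemma~\ref{lem:leaves}, it is then a leaf in one of the two models.

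Suppose that the trajectory of $z_0\in\Sec$ has a regular extremity $\omega$. Following the flow gives an analytic diffeomorphism from a neighborhood of $z_0$ onto an open set of downward phase points on the level $y_1$ of Lemma~\ref{lem:turn}. The leaves correspond to a regular analytic arc $\Lambda_\omega\subset\Sec$ through $z_0$. For $z\notin\Lambda_\omega$ near $z_0$, let $\iota_\omega(z)$ be the point near $z_0$ whose trajectory runs through the same excursion in the opposite direction. On $\Lambda_\omega$ let $\iota_\omega$ be the identity. By Lemma~\ref{lem:turn}, $\iota_\omega$ is the germ of a continuous involution, with fixed set $\Lambda_\omega$. If the extremity $\alpha$ is regular, we define $\Lambda_\alpha$ and $\iota_\alpha$ in the same way, using the backward flow.

\begin{proposition}[Shear]\label{prop:shear}
Let $\iota$ be $\iota_\omega$ or $\iota_\alpha$. Let $(a,b)$ be positively oriented smooth coordinates centered at $z_0$ in which $\Fix\iota=\{b=0\}$, and write $\iota(a,b)=(\tilde a,\tilde b)$. Near $z_0$, for $b\ne0$,
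\begin{equation}\label{eq:shear}
b\tilde b<0\qquad\text{and}\qquad\pm\sgn(b)\,(\tilde a-a)\ge4\left(|b|+|\tilde b|\right),
\end{equation}
with the sign $+$ for $\iota_\omega$ and $-$ for $\iota_\alpha$. If the extremity lies on an axis, then also $|\tilde b|\ge c|b|$ for a constant $c>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the ratio of two Jacobi fields.} Let $\phi$ and $\chi$ be the Jacobi fields along the trajectory of $z_0$ produced by $\partial_a$ and $\partial_b$. Their Wronskian $\Phi(\phi\chi'-\chi\phi')$ is constant. It is positive, because for the pair $\partial_y,\partial_\sigma$ it equals $\Phi\cos\sigma$ at $z_0$. So $\chi/\phi$ increases along the flow wherever it is defined. This ratio does not depend on the conformal coordinates.

We now use the model in which the extremity lies on a regular side, written as $y=y_-$. There $(\chi/\phi)'$ is a positive constant times $1/(\Phi\phi^2)$. By Lemma~\ref{lem:leaves}, $\phi$ is bounded and nonzero near the side. Since $\int ds/\Phi$ diverges, $\chi/\phi\to+\infty$ at $\omega$ and $\chi/\phi\to-\infty$ at $\alpha$. We treat $\omega$. The other case follows on replacing $b$ by $-b$.

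\emph{Step 2: proof of \eqref{eq:shear}.} Label each leaf by the coordinate $a$ of its point on $\Lambda_\omega$, and let $L$ be the resulting function on the foliated region. For $y\le y_1$ and $z$ near $z_0$, let $L_y(z)$ be the value of $L$ at height $y$ on the descending branch of the excursion of $z$. Since $L_y(a,0)=a$, we can write
\[
L_y(a,b)=a+b\,G_y(a,b).
\]
Here $G_y$ is continuous, and $G_y(z_0)$ is the value of $\chi/\phi$ at height $y$. By Step~1 we can fix $y<y_1$ so that $G_y>\max\{4,G_{y_1}\}$ near $z_0$.

A trajectory that is not a leaf is nowhere tangent to a leaf. So $L$ is strictly monotone along its whole excursion. Let $b>0$. Then $L_y(z)>L_{y_1}(z)$, and $L$ increases along the excursion of $z$. It decreases along the reversed excursion, which is that of $\iota(z)$, and hence $\tilde b<0$. Comparing the two points of the excursion at height $y$, we get $L_y(\iota(z))>L_y(z)$. This means that
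\[
\tilde a-a>b\,G_y(z)-\tilde b\,G_y(\iota(z))\ge4\left(|b|+|\tilde b|\right).
\]
The case $b<0$ is symmetric.

\emph{Step 3: the case of an axis.} Here $y_-=0$. Let $y_0$ be the minimum height of the excursion, and let $X$ be one of its two branches. Let $\hat X$ be the leaf with $\hat X(y_1)=X(y_1)$, and put $m=g(S-\hat S)$ on $[y_0,y_1]$. As $|\hat S|\le\frac12$, equation \eqref{eq:S} and the formula $X'=S/\sqrt{1-S^2}$ give
\[
|m'|\le C\left(g|X-\hat X|+|m|\right),\qquad |X'-\hat X'|\,dy\le C|S-\hat S|\,ds .
\]
Both $y$ and the parameter of the leaves are monotone along the branch. By Lemma~\ref{lem:leaves}, its length is therefore bounded, uniformly for small $y_1$. Since $g$ increases, integrating the second inequality from $y$ to $y_1$ gives $g|X-\hat X|\le C\sup|m|$. Hence $|m'|\le C\sup|m|$, with $C$ independent of $y_1$.

Fix $y_1$ with $Cy_1\le\frac14$. Then $|m(y_1)|$ is comparable to $|m(y_0)|$, which is comparable to $g(y_0)$ because $|S(y_0)|=1$. On the other hand, $m(y_1)$ is a smooth function of the phase point on the level $y_1$. It vanishes exactly on the leaves, with nonzero differential. So $|m(y_1)|$ is comparable to $|b|$ for one branch and to $|\tilde b|$ for the other. The two branches have the same $y_0$, which proves the last assertion.
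\end{proof}

\subsection{Two global reflections}
Given $z\in\Sec$, follow its trajectory forward to the next crossing of $\{x=x_*\}$, and let $\iota_+(z)\in\Sec$ be the reverse of the phase point there. If there is no such crossing, put $\iota_+(z)=z$. Define $\iota_-$ in the same way, using the previous crossing.

Both maps are involutions, and $\iota_\pm(z)=z$ only when the crossing does not exist. The orbit of $z$ under the group they generate consists of the crossings of the profile curve of $z$, each oriented so that $\cos\sigma>0$. The bijection
\[
P=\iota_-\circ\iota_+
\]
extends the first return map to $\Sec$. The flow and the reversal preserve $\Phi\,dx\,dy\,d\sigma$ \cite[Theorem~H]{SN}. Hence $\iota_\pm$ preserve its flux $\mu=\Phi\cos\sigma\,dy\,d\sigma$, which is a finite measure on $\Sec$.

\begin{proposition}[Regularization]\label{prop:reflections}
The maps $\iota_\pm$ are homeomorphisms of $\Sec$, and each is conjugate to a reflection of the plane. The two components of $\Fix\iota_+\setminus\{\zh\}$ consist of the points whose forward extremity is conical and of those whose forward extremity lies on the $x$-axis. The two components of $\Fix\iota_-\setminus\{\zc\}$ consist of the points whose backward extremity lies on the $x$-axis and of those whose backward extremity lies on the $y$-axis.
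\end{proposition}

\begin{proof}
By (S2), a point $z_0\in\Fix\iota_+\setminus\{\zh\}$ is of one of the two stated kinds. Its extremity is not $(x_*,0)$, since the leaf ending there is the vertical cylinder. So the box $\mathcal U$ can be chosen disjoint from the separatrix $\{x=x_*\}$, and $\iota_+=\iota_\omega$ near $z_0$. At the points that are not fixed, $\iota_+$ is continuous by transversality. Therefore $\iota_+$ is a homeomorphism of the open annulus $\Sec\setminus\{\zh\}$. Each of the two kinds is open in its fixed set, and both occur, as $\zc$ and $\zs$ show.

On the conical kind, $\psi_\infty$ is continuous and has no maximum, by Lemma~\ref{lem:leaves}. So the fixed set is not compact, and some sequence of fixed points tends to an end of the annulus. Then $\iota_+$ preserves that end, and hence both ends. This proves continuity at $\zh$.

A continuous involution of the plane is conjugate to $\pm\mathrm{id}$ or to a reflection, by the theorem of Brouwer, Ker\'ekj\'art\'o and Eilenberg \cite{CK}. As $\Fix\iota_+$ is neither a point nor all of $\Sec$, the last case holds. So $\Fix\iota_+$ is a topological line, and the two kinds are the two components of $\Fix\iota_+\setminus\{\zh\}$.

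The proof for $\iota_-$ is the same. We use $\zc$ in place of $\zh$, and the height of the endpoint on the $y$-axis in place of $\psi_\infty$. Both kinds occur, by Lemma~\ref{lem:leaves} and (S1).
\end{proof}

\section{Almost no trajectory is closed}\label{sec:typical}

Fix one of the three regular sides and an integer $i\ge1$. To the parameter of a leaf we assign the $i$-th crossing of its profile curve with $\{x=x_*\}$, counted from that side and oriented so as to lie in $\Sec$. This is an analytic immersion of an open subset of $\R$. We obtain a countable family $\mathcal L$ of embedded analytic arcs in $\Sec$. Every germ $\Lambda_\omega$ or $\Lambda_\alpha$ is a germ of an arc of $\mathcal L$.

Let $D_j\subset\Sec$ be the open set of points whose forward trajectory meets $\Sec$ at least $j$ more times. The map $P^j$ is analytic on $D_j$.

\begin{proposition}[No open family of closed orbits]\label{prop:noopen}
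The map $P^j$, $j\ge1$, is not the identity on any component of $D_j$.
\end{proposition}

\begin{proof}
Suppose that $P^j=\mathrm{id}$ on a component $W$. Let $z_0\ne\zh,\zc$ be a point of the boundary $\partial W$ of $W$ in $\Sec$. Then $z_0\notin D_j$, so its trajectory is not closed. By Proposition~\ref{prop:reflections}, $P^j(z_0)=z_0$. Hence its profile curve has a finite number $m$ of crossings with $\{x=x_*\}$, and both extremities are regular by (S2).

Let $m_+$ and $m_-$ be the numbers of crossings after and before $z_0$. Near $z_0$, the map $\iota_\omega$ is the alternating product $\iota_+\iota_-\cdots\iota_+$ with $2m_++1$ factors. Similarly, $\iota_\alpha$ is the product $\iota_-\iota_+\cdots\iota_-$ with $2m_-+1$ factors. Thus $\iota_\alpha\iota_\omega=P^m$ near $z_0$.

Assume that the germs $\Lambda_\omega$ and $\Lambda_\alpha$ at $z_0$ coincide. Choose positively oriented coordinates $(a,b)$ in which both are $\{b=0\}$. Take $z\in W$ close to $z_0$. Its trajectory is closed, so $b(z)\ne0$. The finite sequence
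\[
z,\quad\iota_\omega z,\quad\iota_\alpha\iota_\omega z,\quad\dots,\quad(\iota_\alpha\iota_\omega)^jz
\]
stays close to $z_0$. By \eqref{eq:shear}, the sign of $b$ alternates along it and $a$ is strictly monotone. But its last term is $P^{mj}(z)=z$, a contradiction.

So the two analytic germs differ, and $z_0$ is an isolated intersection point of two arcs of $\mathcal L$. It follows that $\partial W$ is countable. The complement of a countable set in a disk is connected, and hence $W=\Sec\setminus\partial W$. This is impossible, because the uncountable set $\Fix\iota_+$ is disjoint from $D_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Proposition~\ref{prop:noopen}, the fixed points of $P^j$ in a component of $D_j$ lie in the zero set of a nonzero analytic function. At each such zero, some partial derivative of that function, of order at least zero, vanishes and has nonzero differential. So these fixed points are covered by countably many analytic arcs. Taking the union over all $j$ and all components, we cover every point of $\Sec$ that lies on a closed orbit. By (S2), the remaining points of $\mathcal E\cap\Sec$ have a regular extremity, and they lie on the arcs of $\mathcal L$.

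By (S1), every trajectory except the vertical cylinder meets $\Sec$, up to reversal. The flow is analytic and transverse to $\Sec$, so $\mathcal E$ lies in a countable union of analytic surfaces. It contains a surface, formed by the phase points of the leaves in Lemma~\ref{lem:leaves}. Its Hausdorff dimension is therefore two. The last assertion of the theorem follows from (S3).
\end{proof}

\section{Bounded and unbounded ends}\label{sec:ends}

We call a subset of $\Sec$ \emph{invariant} if both $\iota_+$ and $\iota_-$ preserve it. Following Conley \cite{Conley}, we call a common fixed point $z_0$ of $\iota_\pm$ \emph{isolated} if it has a compact neighborhood $\mathcal N$ whose only nonempty invariant subset is $\{z_0\}$.

\begin{lemma}[Ends converging to a fixed point]\label{lem:stable}
If $z_0$ is isolated, there is a non-escaping end whose successive crossings with $\{x=x_*\}$, viewed in $\Sec$, converge to $z_0$.
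\end{lemma}

\begin{proof}
A \emph{chain} is a sequence obtained by applying $\iota_+$ and $\iota_-$ alternately, starting with either one. Take $z_k\to z_0$ with $z_k\ne z_0$. One of the two chains starting at $z_k$ leaves $\mathcal N$. Let $\zeta_k$ be its last term before the first exit. By the continuity of $\iota_\pm$ at $z_0$, the points $\zeta_k$ stay away from $z_0$, and the number of steps from $z_k$ to $\zeta_k$ tends to infinity. We read these chains backward from $\zeta_k$ and pass to a subsequential limit. This gives an infinite chain $w_0,w_1,\dots$ in $\mathcal N$ with $w_0\ne z_0$.

The set of limit points of this chain is invariant, so $w_i\to z_0$. If $w_i=w_{i+1}$, the two-sided chain is symmetric about that step. Two such symmetries would make it periodic, which is incompatible with $w_i\to z_0\ne w_0$. So $w_i\ne w_{i+1}$ for large $i$. The tail of the chain thus lists the successive crossings of one end of a nonclosed profile curve. There are infinitely many of them, so the end is non-escaping by (S2) and Lemma~\ref{lem:leaves}.
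\end{proof}

\subsection{The sphere}

\begin{proposition}[Isolation of the sphere]\label{prop:sphere}
The point $\zs$ is isolated.
\end{proposition}

\begin{proof}
We first show that $\Fix\iota_+$ and $\Fix\iota_-$ are transverse at $\zs$. By Lemma~\ref{lem:leaves}, a common tangent vector would give a nonzero Jacobi field $v$ that is bounded at both axes. Along the sphere $Q=2$, and \eqref{eq:jacobi} is the equation $\Delta v+2v=0$ for invariant functions on $\s^n(\sqrt n)$. The two singular orbits have codimension at least two, so they are removable for bounded solutions. But $2$ is not an eigenvalue $i(i+n-1)/n$ of this sphere. This proves the transversality.

Choose coordinates with $\Fix\iota_+=\{b=0\}$ and $\Fix\iota_-=\{a=0\}$. Let $\eps$ be the supremum of $\max\{|a|,|b|\}$ on an invariant set close to $\zs$. On that set, \eqref{eq:shear} for $\iota_+$ gives $4|b|\le2\eps$, and for $\iota_-$ it gives $4|a|\le2\eps$. Hence $\eps=0$.
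\end{proof}

\subsection{The cylinder}
The end of the horizontal cylinder is not regular, and we need a substitute for Proposition~\ref{prop:shear}. For $z\in\Sec$ near $\zh$, write the forward profile curve as a graph $y=y_*+v(x)$ for as long as possible. Put $|z|=|v(x_*)|+|v'(x_*)|$.

\begin{lemma}[Polynomial bound]\label{lem:poly}
There is $C$ such that the following holds for all small $\eps>0$. If $|z|\le\eps$ and $|\iota_+(z)|\le\eps$, then the graph extends to $[x_*,\ell]$, where $\ell=\log(1/\eps)$, and on this interval
\[
|v|+|v'|\le C\eps x^{12}.
\]
\end{lemma}

\begin{proof}
For $x\ge x_*$, equation \eqref{eq:graph} reads
\begin{equation}\label{eq:v}
\theta'=|A|v'-kv,\qquad v'=\tan\theta,\qquad k=1+\frac{y_*}{y},
\end{equation}
and $0<k\le3$ where $|v|\le y_*/2$. We use no other property of $k$, so the arguments below apply equally to $-v$. Fix $x_0\ge\max\{2x_*,5,8\pi/y_*\}$. Then $\frac34x\le|A|\le x$ for $x\ge x_0$.

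\emph{Step 1: an invariant cone.} Suppose that a solution satisfies
\begin{equation}\label{eq:cone}
|v|\le y_*/4,\qquad v'>0,\qquad xv'\ge12v
\end{equation}
at some $x_1\ge x_0$. As long as the last two inequalities hold and $|v|\le y_*/2$, we have $\theta'\ge\frac12xv'$. Hence
\[
(xv'-12v)'\ge(\tfrac12x^2-11)v'>0,\qquad v-v(x_1)\le\frac{\pi}{x_0}\le\frac{y_*}8,\qquad(\log\sin\theta)'\ge\frac x2 .
\]
So these conditions persist, and the graph becomes vertical, with $v'\to+\infty$, at some $x=R$ with
\begin{equation}\label{eq:R}
R^2\le x_1^2-4\log\sin\theta(x_1).
\end{equation}

\emph{Step 2: a violation of the bound produces a tip.} By continuous dependence, $|v|+|v'|\le C\eps$ on $[x_*,x_0]$. Choose $K\ge1$, independent of $\eps$, such that $|v|<K\eps x^{12}$ and $|v'|<12K\eps x^{11}$ at $x_0$. If the second inequality persists up to $\ell$, so does the first, and we are done.

Otherwise let $x_1\le\ell$ be the first point of equality, say with $v'(x_1)>0$. Then $|v(x_1)|\le K\eps x_1^{12}$, and \eqref{eq:cone} holds at $x_1$. For small $\eps$ we have $\sin\theta(x_1)\ge\eps$, and \eqref{eq:R} gives $R\le2\ell$. On $[x_1,R)$ we have $\theta'\le Rv'+3|v(x_1)|$. Integration gives
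\[
\tfrac\pi2-\theta(x_1)\le Rv(R)+4R|v(x_1)| .
\]
Hence $v(R)\ge1/R$ for small $\eps$.

\emph{Step 3: the returning branch.} After the tip at $x=R$, the function $J=g\cos\sigma$ is negative and decreasing as long as $x>x_*$. This keeps $g(y)$ and $-x'$ bounded below. So the curve returns to $\{x=x_*\}$ as a graph $y=y_*+\tilde v(x)$, whose Cauchy data at $x_*$ are those of $\iota_+(z)$. In particular $|\tilde v(x_0)|\le C\eps$. Moreover, $\tilde v(R)\ge1/R$, and $\tilde v'<0$ near $R$.

We claim that $\tilde v>x^{12}/(2R^{13})$ on $[x_0,R]$. Otherwise $\tilde v$ would satisfy \eqref{eq:cone} at the last point of equality. By Step~1, $\tilde v'$ would then stay positive up to $R$, which is false. Thus $C\eps\ge\tilde v(x_0)\ge(2\ell)^{-13}$. This is impossible for small $\eps$.
\end{proof}

\begin{proposition}[Isolation of the cylinder]\label{prop:cylinder}
The point $\zh$ is isolated.
\end{proposition}

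\begin{proof}
The polynomial $\phi=x^2-(p+1)$ solves $\phi''+A\phi'+2\phi=0$, and $\phi(x_*)=-1$. For a graph $y=y_*+v(x)$ put $\mathcal W=f(\phi v'-\phi'v)$. We have $v''=(1+v'^2)(B-Av')$ and $B(y_*+v)=-2v+v^2/y_*+O(v^3)$. Hence, where $|v|\le y_*/2$,
\begin{equation}\label{eq:W}
\mathcal W'=f\phi\left(\frac{v^2}{y_*}+O\left(|v|^3+|v|v'^2+|A||v'|^3\right)\right).
\end{equation}
The quantities $a=-v(x_*)$ and $\mathcal W(x_*)$ are coordinates on $\Sec$ centered at $\zh$.

Consider first the leaves issuing from the $y$-axis near $(0,y_*)$. The central one is the cylinder. The derivative of the family there is a bounded solution of the linearized equation, so it is a multiple of $\phi$. The holomorphic dependence in the proof of Lemma~\ref{lem:leaves} gives $v=a\phi+O(a^2)$ and $(1+|A|)|v'|=O(|a|)$, uniformly on $(0,x_*]$. We integrate \eqref{eq:W} from $0$, where $\mathcal W=0$. It follows that $\Fix\iota_-$ is locally the graph $\mathcal W(x_*)=\mathcal W_0(a)$, with
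\[
\mathcal W_0(a)=\frac{a^2}{y_*}\int_0^{x_*}f\phi^3+O(|a|^3).
\]
Put $b=\mathcal W(x_*)-\mathcal W_0(a)$, so that $\Fix\iota_-=\{b=0\}$ near $\zh$.

Now let $|z|\le\eps$ and $|\iota_+(z)|\le\eps$. By Lemma~\ref{lem:poly} and the Gaussian decay of $f$, we have $\mathcal W(\ell)=O(\eps^3)$ and
\[
\mathcal W(x_*)=-\frac1{y_*}\int_{x_*}^\ell f\phi v^2+O(\eps^3)=O(\eps^2).
\]
Therefore $v=a\phi+O(\eps^2)$ on each fixed interval $[x_*,T]$. The part of the integral over $[T,\ell]$ is at most $C\eps^2\int_T^\infty fx^{26}$ in absolute value. Letting first $\eps\to0$ and then $T\to\infty$, we obtain, uniformly in $z$,
\begin{equation}\label{eq:obstruction}
b=-\kappa a^2+o(\eps^2),\qquad\kappa=\frac1{y_*}\int_0^\infty f\phi^3=\frac{8(p+1)}{y_*}\int_0^\infty f>0 .
\end{equation}
The value of $\kappa$ follows from $\int_0^\infty x^{2i+2}f=(p+1+2i)\int_0^\infty x^{2i}f$.

Let $Z$ be an invariant set, and suppose that $\eps=\sup_Z|z|$ is positive and small. Then \eqref{eq:obstruction} holds at every point of $Z$. Choose $z\in Z$ with $|z|\ge\eps/2$. Since $\mathcal W(x_*)=O(\eps^2)$, we have $|a(z)|\ge c_1\eps$, and hence $b(z)\le-c_2\eps^2$. The backward extremity of the cylinder lies on an axis, so Proposition~\ref{prop:shear} gives $b(\iota_-(z))\ge c_3\eps^2$. Here $c_1,c_2,c_3>0$ do not depend on $\eps$. This contradicts \eqref{eq:obstruction} at the point $\iota_-(z)\in Z$.
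\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}(ii) and (iii)]
Apply Lemma~\ref{lem:stable} to $\zs$ and to $\zh$. In the first case, continuous dependence and Lemma~\ref{lem:turn} show that the arcs between consecutive crossings approach the profile of the sphere uniformly. So $\rho\to\sqrt n$. In the second case, each arc between consecutive extrema of $x$ contains exactly one crossing, by \eqref{eq:critical}. By continuous dependence, these arcs converge to the line $y=y_*$ on every compact subset of $(0,\infty)$. In particular, $x$ is unbounded along the end.
\end{proof}

\section{Proper hypersurfaces}\label{sec:proper}

The following lemma is a variant of the area argument in \cite{Kang}. It records on which arcs the symmetric periodic points lie, and this determines the topology of the hypersurfaces.

\begin{lemma}[Two arcs with common endpoints]\label{lem:arcs}
Let $\iota$ and $\iota'$ be orientation-reversing continuous involutions of $\Sec$ that preserve $\mu$, and put $G=\iota'\iota$. Let $\beta\subset\Fix\iota$ and $\beta'\subset\Fix\iota'$ be $\mu$-null open simple arcs joining the same two distinct points of $\Sec$. Then infinitely many points of $\beta$ belong to $\bigcup_{j\ge0}G^j(\beta')$.
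\end{lemma}

\begin{proof}
Suppose first that there is no such point. Orient both arcs from the same endpoint. Then $G^j\beta'-\beta$ is an oriented Jordan curve for each $j\ge0$. For a closed curve $C$ with $\mu$-null image, let $\mathcal A(C)$ be the integral of its winding number with respect to $\mu$. For a Jordan curve, $0<|\mathcal A(C)|\le\mu(\Sec)$. The map $G$ preserves $\mathcal A$, and $\iota'$ changes its sign.

Put $\mathcal A_0=\mathcal A(\beta'-\beta)\ne0$. Since $\iota'(\beta'-\beta)=\beta'-G\beta$, we also have $\mathcal A(G\beta-\beta')=\mathcal A_0$. The identity
\[
G^j\beta'-\beta=\sum_{i=0}^jG^i(\beta'-\beta)+\sum_{i=0}^{j-1}G^i(G\beta-\beta')
\]
now gives $(2j+1)|\mathcal A_0|\le\mu(\Sec)$ for all $j$, which is absurd.

So there is a point $z\in\beta\cap G^j\beta'$. The open subarcs of $\beta$ and $G^j\beta'$ from the first endpoint to $z$ are fixed by $\iota$ and by $G^j\iota'G^{-j}$, respectively. The product of these two involutions is $G^{2j+1}$. The same argument gives a new point inside the shorter arc, and we continue by induction.
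\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmE}]
The lines $\Fix\iota_\pm$ are $\mu$-null, since each is an analytic curve away from one point. Both contain $\zs$, $\zh$ and $\zc$.

Let $\beta\subset\Fix\iota_+$ and $\beta'\subset\Fix\iota_-$ be the open arcs between $\zs$ and $\zh$. By Proposition~\ref{prop:reflections}, the points of $\beta$ have their forward extremity on the $x$-axis, and those of $\beta'$ have their backward extremity on the $y$-axis. By Lemma~\ref{lem:arcs}, infinitely many points of $\beta$ lie on the same profile curve as a point of $\beta'$. Such a curve joins the two axes, so it generates an immersed $\s^n$ by (S3). It contains only one point of $\Fix\iota_+$, and hence we obtain infinitely many distinct curves.

Next take the open arcs between $\zc$ and $\zh$. The points of $\beta$ now have a conical forward extremity, and those of $\beta'$ have their backward extremity on the $y$-axis. In the same way we obtain infinitely many complete proper self-shrinkers $\R^{p+1}\times\s^q$ with a conical end. Exchanging $p$ and $q$ gives the last family.
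\end{proof}

\end{document}
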